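\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmN}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{dconj}{Deligne's Conjecture for $M$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\gal}{\mathrm{gal}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
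\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\par\smallskip\noindent$\blacktriangleright$ \emph{#1.}\ }

\title[Deligne's conjecture for motives of CM type]
{On Deligne's conjecture for motives of CM type\\ away from the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasius proved Deligne's conjecture on critical $L$-values for algebraic Hecke
characters of CM fields, and Kufner proved it for those of arbitrary number
fields. These characters correspond to the objects of rank one in the Tannakian
category generated by Artin motives and abelian varieties with potential complex
multiplication. We deduce the conjecture for all objects of this category, of any
rank and over any number field, at every non-central critical point. This settles
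it for all such motives of even weight. The result covers twists by arbitrary
Artin representations, for which neither automorphy nor holomorphy is known.
At the central point we prove the conjecture only under a condition on the
analytic rank.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sc:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This article proves Deligne's conjecture for the non-central critical values of
all {\em motives of CM type}. As a consequence we obtain a reciprocity law for
their Artin twists in which no periods appear.

We begin with the objects concerned. For a number field $F$, let $\CM_F$ be the
Tannakian category of motives for absolute Hodge cycles generated by the Artin
motives over $F$ and the motives $h^1(A)$, where $A$ runs over the abelian
varieties over $F$ which acquire complex multiplication over $\Qbar$. We write
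$\CM_F(E)$ for the category of its objects with coefficients in a number field
$E$. A motive $M$ in $\CM_F(E)$ has an $L$-function
\[
 L(M,s)=\bigl(L(M,\tau,s)\bigr)_{\tau\colon E\hookrightarrow\C}
\]
with values in $E\otimes_\Q\C$, and this function continues meromorphically to
$\C$. If $M$ is pure and {\em critical}, Deligne \cite{Del79} attaches to it a
period $c^+(M)\in(E\otimes_\Q\C)^\times/E^\times$; see
Definition~\ref{def:period}. He makes the following prediction
\cite[Conjectures~2.7 and~2.8]{Del79}.

\begin{dconj}
The function $L(M,s)$ is holomorphic at $s=0$, and $L(M,0)$ belongs to
$E\cdot c^+(M)$.
\end{dconj}

Values at other integers are included through the formula $L(M(n),0)=L(M,n)$.
The point $s=0$ is the centre of the functional equation exactly when $M$ has
weight $-1$.

\medskip
Let us recall what is known. The objects of rank one in $\CM_F(E)$ are the
motives $M(\eta)$ of algebraic Hecke characters $\eta$. For these the conjecture
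follows from the theorem of Klingen and Siegel when $F$ is totally real. It is
due to Goldstein and Schappacher when $F$ is imaginary quadratic (see
\cite{Sch88}), and to Blasius \cite{Bla86} when $F$ is a CM field. For a general
totally imaginary field, Kings and Sprang \cite{KS} proved it up to algebraic
factors by means of their Eisenstein--Kronecker classes. Kufner then obtained the
precise statement; see also the work of Jin, Liu and Sun \cite{JLS}.

\begin{thmN}[$=$ Theorem~\ref{thm:Kufner}, Kufner]
Deligne's conjecture holds for $M(\eta)$ whenever $\eta$ is a critical algebraic
Hecke character of a number field.
\end{thmN}

The same then holds for direct sums of restrictions of scalars of such motives.
These do not exhaust $\CM_F(E)$. For instance, the category contains the twist
$M(\eta)\otimes[\rho]$ by every Artin representation $\rho$, including those with
non-solvable image. Our main result treats the whole category.

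\begin{thmA}[$=$ Theorem~\ref{thm:main}]\label{thm:A}
Let $F$ and $E$ be number fields, and let $M$ be a critical motive in $\CM_F(E)$
which is pure of weight $w\neq-1$. Then every component of $L(M,s)$ is
holomorphic and non-zero at $s=0$, and
\[
 L(M,0)\in E^\times\cdot c^+(M).
\]
In particular, Deligne's conjecture holds for every critical motive of CM type of
even weight.
\end{thmA}

Comparing the periods of two twists, we find that a non-central critical value of
$M\otimes[\rho]$, taken modulo $E^\times$, depends only on the determinant of
$\rho$ and on its behaviour at infinity.

\begin{thmA}[$=$ Theorem~\ref{thm:twist}]\label{thm:B}
Let $M$ be a motive in $\CM_F(E)$ which is pure of weight $w\neq-1$. Let $\rho$
and $\rho'$ be Artin representations of $G_F$ over $E$ with the same determinant
and with isomorphic restrictions to every archimedean decomposition group. If
$M\otimes[\rho]$ is critical, then
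\[
 \frac{L(M\otimes[\rho],0)}{L(M\otimes[\rho'],0)}\in E^\times .
\]
\end{thmA}

Corollary~\ref{cor:newform} makes this explicit for a newform with complex
multiplication twisted by an arbitrary Artin representation of $G_\Q$.

We do {\em not} settle the central case $w=-1$. There it is not known in general
that $L(M,s)$ has no pole at $s=0$. By Proposition~\ref{prop:structure} the
problem reduces to Artin twists of Hecke characters of weight $-1$, and for these
we prove the following partial result.

\begin{thmA}[$=$ Theorem~\ref{thm:central}]\label{thm:C}
Let $\eta$ be an algebraic Hecke character of weight $-1$ of a number field $K$.
Let $K'/K$ be a finite Galois extension with group $G$, and put
$r=\ord_{s=0}L(\eta\circ\mathrm{N}_{K'/K},s)$. Suppose that $r\leq1$, or that
$r=\ord_{s=0}L(\eta\chi,s)$ for some character $\chi$ of $G$ of degree one. Then
Deligne's conjecture holds for $M(\eta)\otimes[\rho]$ for every representation
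$\rho$ of $G$.
\end{thmA}

\subsubsection*{{\bf Strategy of the proof}}
The deep arithmetic input is Kufner's theorem. What we add is a reduction to it.
After enlarging $E$, we construct an isomorphism of motives over $\Q$
\begin{equation}\label{eq:intro}
 \Res_{F/\Q}M\;\oplus\bigoplus_{j\in J^-}\Res_{K_j/\Q}M(\eta_j)
 \;\cong\;\bigoplus_{j\in J^+}\Res_{K_j/\Q}M(\eta_j),
\end{equation}
in which all the Hecke characters $\eta_j$ are critical of weight $w$.
Clifford theory, applied to infinity types, first writes $\Res_{F/\Q}M$ as a sum
of motives $\Res_{K/\Q}(M(\eta)\otimes[\rho])$. Brauer's induction theorem is
then applied to the Artin part.

Three points need attention. Firstly, an arbitrary Brauer decomposition can
destroy criticality. This never happens when $K$ is totally imaginary. When $K$
has a real place, we use a form of Brauer's theorem which respects a central
character. Secondly, \eqref{eq:intro} must be an isomorphism of motives and not
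merely of Galois representations, since we need a relation between periods
modulo $E^\times$. This is supplied by theorems of Deligne and Pohlmann. Thirdly,
we must divide by the values $L(\eta_j,0)$ for $j\in J^-$. They are non-zero when
$w\neq-1$, and this is the only use of the hypothesis on the weight. For
Theorem~\ref{thm:C} we choose the decomposition so that it avoids every Hecke
character whose central value vanishes.

\subsubsection*{{\bf Remarks in comparison with preceding results}}
Brauer induction has been used for questions of this kind before. It is how the
theorem of Klingen and Siegel is extended to Tate twists of Artin motives; see
Coates and Lichtenbaum \cite{CL73} and Deligne \cite[Section~6]{Del79}. That case
of Theorem~\ref{thm:A} is thus known, and we include it only to treat all summands
in one argument. Barrera Salazar and Guerberoff \cite{BG} use Brauer induction to
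prove a version of Deligne's conjecture for potentially automorphic motives
twisted by suitable Hecke characters. Hara and Ochiai \cite{HO} apply it to
$M(\eta)\otimes[\rho]$ in order to construct $p$-adic Artin $L$-functions, and
they match the gamma factors and the CM periods along the decomposition. They
assume that the base field and the field cut out by $\rho$ are both CM fields,
and their periods are those of CM abelian varieties rather than Deligne's.

Theorem~\ref{thm:A} places no condition on the base field or on the Artin part,
and it determines the value up to $E^\times$. The decomposition in
Proposition~\ref{prop:structure} is the motivic form of a familiar description of
representations of Weil groups \cite[Section~2]{Tate79}. Theorem~\ref{thm:B} is a
relation of the type whose study was proposed by Blasius \cite{Bla97}. The proof
of Theorem~\ref{thm:C} uses the virtual character of Heilbronn, in the manner of
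Stark \cite{Stark74} and of Foote and Murty \cite{FM89}.

\subsubsection*{{\bf Notation}}
All number fields are subfields of the algebraic closure $\Qbar$ of $\Q$ in $\C$,
and $G_F$ stands for $\Gal(\Qbar/F)$. We fix a prime $\ell$ and an embedding
$\Qbar\hookrightarrow\Qbar_\ell$. It determines a place $\lambda$ of each
coefficient field $E$. Euler factors and reciprocity maps are normalised by
geometric Frobenius elements. An order of vanishing always refers to the
component of an $L$-function indexed by the inclusion $E\subset\C$. We put
$\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.

For a finite group $G$, we write $R(G)$ for its ring of virtual characters and
$\langle\ ,\ \rangle$ for the usual inner product. A {\em linear character} is a
character of degree one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motives of CM type and their periods}\label{sc:motives}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

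In this section we state the results which we quote, and we prove a period
relation for Artin twists. General references are \cite{DMOS} and
\cite[Chapters~0 and~1]{Sch88}.

\subsection{General settings}\label{ssc:setting}
An algebraic Hecke character $\eta$ of a number field $K$ has an
{\em infinity type} $\mu\colon\Hom(K,\Qbar)\to\Z$. It is characterised by
\[
 \eta((a))=a^\mu:=\prod_\sigma\sigma(a)^{\mu(\sigma)}
\]
for totally positive $a\in K^\times$ congruent to $1$ modulo the conductor. We
use the following classical facts \cite[Chapter~0]{Sch88}.
\begin{enumerate}[label=(H\arabic*),leftmargin=3.5em]
\item A function $\mu$ is the infinity type of an algebraic Hecke character of
$K$ if and only if $a^\mu=1$ on a subgroup of finite index of the unit group of
$K$. The characters with $\mu=0$ are those of finite order.
\item The integer $w=\mu(\sigma)+\mu(\bar\sigma)$ does not depend on $\sigma$. It
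is called the {\em weight} of $\eta$. If $K$ has a real place, then $\mu$ is
constant, so that $\eta$ is a character of finite order times an integral power
of the norm.
\end{enumerate}
We write $\eta^\gal\colon G_K\to\Qbar_\ell^\times$ for the associated Galois
character, and we identify Hecke characters of finite order with Galois
characters.

For $M$ in $\CM_F(E)$, let $M_\lambda$ be its $\lambda$-adic realisation, and put
$V(M)=M_\lambda\otimes_{E_\lambda}\Qbar_\ell$. For an Artin representation $\rho$
of $G_F$ over $E$, let $[\rho]$ be the Artin motive whose $\lambda$-adic
realisation is $\rho\otimes_EE_\lambda$. For a finite extension $K/F$, the
restriction of scalars $\Res_{K/F}$ sends $\CM_K(E)$ to $\CM_F(E)$. It corresponds
to induction of Galois representations and preserves $L$-functions. We need three
further properties.
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item For an algebraic Hecke character $\eta$ of $K$ of weight $w$ with values in
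$E$, there is a motive $M(\eta)$ in $\CM_K(E)$ of rank one and weight $w$ with
$V(M(\eta))=\eta^\gal$ and $L(M(\eta),s)=L(\eta,s)$. See \cite[Chapter~1]{Sch88}.
\item For $M$ in $\CM_F(E)$ there is a finite Galois extension $F'/F$ such that
$V(M)|_{G_{F'}}$ is a direct sum of characters $\xi^\gal$, where the $\xi$ are
algebraic Hecke characters of $F'$.
\item For $M$ and $N$ in $\CM_F(E)$, the natural map
\[
 \Hom(M,N)\otimes_E\Qbar_\ell\longrightarrow\Hom_{G_F}(V(M),V(N))
\]
is bijective.
\end{enumerate}
For the generators $h^1(A)$, property (M2) is the theorem of Shimura and Taniyama
\cite[Section~7]{ST68}. It is preserved by sums, tensor products, duals and
direct summands. Property (M3) combines two theorems on abelian varieties with
complex multiplication over $\Qbar$. The Hodge classes span the space of Tate
classes \cite{Poh68}, and every Hodge class is absolute Hodge
\cite[Article~I]{DMOS}. One applies these to $M^\vee\otimes N$ and takes
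$G_F$-invariants.

\begin{lem}\label{lem:iso}
Two motives $M$ and $N$ in $\CM_F(E)$ with $V(M)\cong V(N)$ are isomorphic.
\end{lem}

\begin{proof}
Fix bases of $V(M)$ and $V(N)$. By (M3), the determinant is a non-zero polynomial
function on $\Hom(M,N)\otimes_E\Qbar_\ell$. The subset $\Hom(M,N)$ is Zariski
dense because $E$ is infinite. Hence some morphism $M\to N$ induces a bijection
$V(M)\to V(N)$. Its kernel and cokernel have rank zero, so they vanish.
\end{proof}

\subsection{Period relations for Artin twists}\label{ssc:period}
Let $M$ be a pure motive over $F$ with coefficients in $E$. For
$\sigma\colon F\hookrightarrow\C$, let $M_\sigma$ denote its Betti realisation.
Complex conjugation gives $E$-linear maps
$F_\infty\colon M_\sigma\to M_{\bar\sigma}$. The de Rham realisation $M_\dR$ is a
free $E\otimes_\Q F$-module, and there are comparison isomorphisms
\[
 I_\sigma\colon M_\sigma\otimes_\Q\C\xrightarrow{\ \sim\ }M_\dR\otimes_{F,\sigma}\C .
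\]
We write $L_\infty(M,s)$ for the gamma factor of $\Res_{F/\Q}M$
\cite[Section~5]{Del79}.

\begin{defn}\label{def:period}
The motive $M$ is {\em critical} if neither $L_\infty(M,s)$ nor
$L_\infty(M^\vee,1-s)$ has a pole at $s=0$. In that case the maps $I_\sigma$
induce an isomorphism of $E\otimes_\Q\C$-modules
\[
 I_M^+\colon\Bigl(\bigoplus_\sigma M_\sigma\Bigr)^{F_\infty=1}\otimes_\Q\C
 \xrightarrow{\ \sim\ }(M_\dR/\Fil^0M_\dR)\otimes_\Q\C .
\]
{\em Deligne's period} $c^+(M)$ is the determinant of $I_M^+$ with respect to
$E$-rational bases of both sides. A Hecke character $\eta$ is called critical if
$M(\eta)$ is.
\end{defn}

\begin{rem}[Formal properties]\label{rem:formal}
Criticality, $L(M,s)$ and $c^+(M)$ are unchanged by restriction of scalars. Gamma
factors have no zeros, so a direct sum of motives of the same weight is critical
if and only if each summand is. In that case both the $L$-function and the period
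are multiplicative. If $E'/E$ is a finite extension, the $L$-function and the
period of $M\otimes_EE'$ are the images of those of $M$ under
$E\otimes\C\hookrightarrow E'\otimes\C$. Since $(E\otimes\C)\cap E'=E$, we may
enlarge $E$ freely in proving Deligne's conjecture.
\end{rem}

The next lemma does not require $M$ to be of CM type.

\begin{lem}[Period relation]\label{lem:period}
Let $\rho$ and $\rho'$ be non-zero Artin representations of $G_F$ over $E$ with
the same determinant and with isomorphic restrictions to every archimedean
decomposition group. If $M\otimes[\rho]$ is critical, then so is
$M\otimes[\rho']$, and
\[
 c^+(M\otimes[\rho])=c^+(M\otimes[\rho'])\qquad\text{in }(E\otimes_\Q\C)^\times/E^\times .
\]
\end{lem}

\begin{proof}
Put $A=[\rho]$ and $A'=[\rho']$. These motives have the same rank and are of
Hodge type $(0,0)$. Fix an isomorphism of motives $u\colon\det A\to\det A'$.

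We choose $E$-linear isomorphisms $b_\sigma\colon A_\sigma\to A'_\sigma$ which
commute with $F_\infty$ and satisfy $\det b_\sigma=u_\sigma$. For a pair
$\sigma\neq\bar\sigma$, take any $b_\sigma$ with the required determinant and put
$b_{\bar\sigma}=F_\infty b_\sigma F_\infty$. For a real $\sigma$, the involutions
$F_\infty$ of $A_\sigma$ and $A'_\sigma$ have the same eigenvalues by hypothesis.
We send an eigenbasis to a corresponding eigenbasis, and rescale one vector to
adjust the determinant. The maps $1\otimes b_\sigma$ identify the Hodge structures
of $M\otimes A$ and $M\otimes A'$ compatibly with $F_\infty$. The two motives
therefore have the same gamma factors, and so do their duals. This proves the
first assertion.

The modules $A_\dR$ and $A'_\dR$ are free of the same rank over $E\otimes F$. We
may thus choose an $E\otimes F$-linear isomorphism $d\colon A_\dR\to A'_\dR$ with
$\det d=u_\dR$. Let $I_\sigma$ and $I'_\sigma$ now denote the comparison
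isomorphisms of $A$ and $A'$, and put
\[
 g_\sigma=d^{-1}\circ I'_\sigma\circ b_\sigma\circ I_\sigma^{-1}
 \in\Aut_{E\otimes\C}(A_\dR\otimes_{F,\sigma}\C).
\]
The realisations of $u$ are compatible with the comparison isomorphisms, so
$\det g_\sigma=1$.

Put $T=M_\dR/\Fil^0M_\dR$. The target of $I^+_{M\otimes A}$ is
\[
 (T\otimes_{E\otimes F}A_\dR)\otimes_\Q\C
 =\bigoplus_\sigma(T\otimes_{F,\sigma}\C)\otimes_{E\otimes\C}(A_\dR\otimes_{F,\sigma}\C),
\]
and the definition of $g_\sigma$ gives
\[
 I^+_{M\otimes A'}\circ\bigoplus_\sigma(1\otimes b_\sigma)
 =(1\otimes d)\circ\bigoplus_\sigma(1\otimes g_\sigma)\circ I^+_{M\otimes A}.
\]
On the component indexed by $\tau\colon E\hookrightarrow\C$, the determinant of
$1\otimes g_\sigma$ is a power of the $\tau$-component of $\det g_\sigma$, and
hence equals $1$. The maps $\bigoplus_\sigma(1\otimes b_\sigma)$ and $1\otimes d$
identify the $E$-structures used in Definition~\ref{def:period}. Taking
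determinants proves the lemma.
\end{proof}

\subsection{Critical values of Hecke $L$-functions}\label{ssc:Hecke}

\begin{thm}[{Kufner \cite[main theorem]{Kuf}}]\label{thm:Kufner}
Let $K$ and $E$ be number fields, and let $\eta$ be a critical algebraic Hecke
character of $K$ with values in $E$. Then $L(\eta,0)\in E\cdot c^+(M(\eta))$.
\end{thm}

Since $c^+(M(\eta))$ is invertible, it follows that all components of $L(\eta,0)$
are non-zero as soon as one of them is.

\begin{lem}\label{lem:nonvanishing}
If $\eta$ is a critical algebraic Hecke character of $K$ of weight $w\neq-1$,
then every component of $L(\eta,s)$ is holomorphic and non-zero at $s=0$.
\end{lem}

\begin{proof}
Each component has the form $L(\omega,s-w/2)$ for a unitary id\`ele class
character $\omega$. Suppose first that $w\leq-2$, so that $-w/2\geq1$. The
function $L(\omega,z)$ has no zero at a real point $z\geq1$. It has a pole at such
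a point only if $z=1$ and $\omega$ is trivial \cite[Chapters~VII and~XIII]{Weil}.
In that exceptional case the component is $\zeta_K(s+1)$, and $\eta$ is not
critical, because the gamma factor of $\zeta_K(-s)$ has a pole at $s=0$.

Suppose next that $w\geq0$. The motive $M(\eta)^\vee(1)$ belongs to a critical
Hecke character of weight $-w-2\leq-2$. The functional equation relates the two
$L$-functions at $s=0$. By criticality, the gamma factors on both sides are
finite and non-zero there. The assertion thus follows from the first case.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decomposing a critical motive into critical Hecke motives}\label{sc:decomp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We construct the isomorphism \eqref{eq:intro}. No restriction on the weight is
needed in this section.

\subsection{The structure of motives of CM type}

\begin{pro}\label{prop:structure}
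Let $M$ be a motive in $\CM_F(E)$ which is pure of weight $w$. After a finite
extension of $E$, it is isomorphic to a finite direct sum of motives
\[
 \Res_{K/F}\bigl(M(\eta)\otimes[\rho]\bigr),
\]
where $K/F$ is a finite extension, $\eta$ is an algebraic Hecke character of $K$
of weight $w$, and $\rho$ is a non-zero Artin representation of $G_K$.
\end{pro}

\begin{proof}
Put $V=V(M)$ and take $F'/F$ as in (M2). For a function
$\mu\colon\Hom(F',\Qbar)\to\Z$, let $V_\mu$ be the sum of the
$\xi^\gal$-eigenspaces of $G_{F'}$ in $V$, taken over all $\xi$ of infinity type
$\mu$. Then $V=\bigoplus_\mu V_\mu$. Conjugating $\xi^\gal$ by an element of $G_F$
moves the infinity type of $\xi$ by the natural action of $\Gal(F'/F)$ on
$\Hom(F',\Qbar)$. Hence $G_F$ permutes the spaces $V_\mu$ through this action.

Take $\mu$ with $V_\mu\neq0$, and let $K\subset F'$ be the field fixed by its
stabiliser. The sum of the $G_F$-translates of $V_\mu$ is
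$\Ind_{G_K}^{G_F}V_\mu$. Since $\mu$ is invariant under $\Gal(F'/K)$, there is a
function $\mu_K$ on $\Hom(K,\Qbar)$ with $\mu(\sigma)=\mu_K(\sigma|_K)$. For
$a\in K^\times$ we have $a^\mu=(a^{\mu_K})^{[F':K]}$. By (H1) for $F'$, the
homomorphism $a\mapsto a^{\mu_K}$ therefore has finite image on the units of $K$.
By (H1) for $K$, there is an algebraic Hecke character $\eta$ of $K$ of infinity
type $\mu_K$. Its weight is $w$ because $M$ is pure of weight $w$.

The character $\eta\circ\mathrm{N}_{F'/K}$ has infinity type $\mu$. It follows
that the restriction of
\[
 \rho:=V_\mu\otimes(\eta^\gal)^{-1}
\]
to $G_{F'}$ is a direct sum of characters of finite order. Thus $\rho$ is a
representation of $G_K$ with finite image, and it can be realised over a number
field.

Carry this out for one $\mu$ in each orbit, and enlarge $E$ so that all the
resulting $\eta$ and $\rho$ are defined over it. By (M1), the direct sum $N$ of
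the motives $\Res_{K/F}(M(\eta)\otimes[\rho])$ satisfies $V(N)\cong V$.
Lemma~\ref{lem:iso} gives $N\cong M$.
\end{proof}

\subsection{Brauer induction among critical motives}
We call a motive over $\Q$ {\em monomial} if it is a finite, possibly empty,
direct sum of motives $\Res_{K/\Q}M(\eta)$. By Remark~\ref{rem:formal}, a pure
monomial motive is critical if and only if all the characters $\eta$ are.

\begin{thm}\label{thm:decomp}
Let $M$ be a critical motive in $\CM_F(E)$ which is pure of weight $w$. After a
finite extension of $E$, there are critical monomial motives $N^+$ and $N^-$ of
weight $w$ such that
\begin{equation}\label{eq:decomp}
 \Res_{F/\Q}M\oplus N^-\cong N^+ .
\end{equation}
\end{thm}

\begin{proof}
Direct summands of a critical motive are critical. By
Proposition~\ref{prop:structure} we may therefore assume that
$\Res_{F/\Q}M=\Res_{K/\Q}(M(\eta)\otimes[\rho])$ with $\rho\neq0$. We enlarge $E$
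to contain the values of the characters introduced below.

\step{The field $K$ is totally imaginary}
At a complex place the gamma factor depends only on the Hodge numbers. Tensoring
with an Artin motive of rank $e$ multiplies these numbers by $e$. Hence every
Artin representation $\pi$ of $G_K$ satisfies
\[
 L_\infty(M(\eta)\otimes[\pi],s)=L_\infty(M(\eta),s)^{\dim\pi},
\]
and the same holds for the duals. Taking $\pi=\rho$, we see that $\eta$ is
critical. Consequently $M(\eta)\otimes[\pi]$ is critical for every $\pi$.

Brauer's theorem gives finite extensions $K_j/K$ and characters $\psi_j$ of
$G_{K_j}$ of finite order, indexed by a finite set $J^+\sqcup J^-$, such that
\begin{equation}\label{eq:Brauer}
 \rho\oplus\bigoplus_{j\in J^-}\Ind_{G_{K_j}}^{G_K}\psi_j
 \cong\bigoplus_{j\in J^+}\Ind_{G_{K_j}}^{G_K}\psi_j .
\end{equation}
Put $\eta_j=\psi_j\cdot(\eta\circ\mathrm{N}_{K_j/K})$. By the projection formula
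and Lemma~\ref{lem:iso},
\begin{equation}\label{eq:projection}
 M(\eta)\otimes\bigl[\Ind_{G_{K_j}}^{G_K}\psi_j\bigr]\cong\Res_{K_j/K}M(\eta_j).
\end{equation}
In particular each $\eta_j$ is critical of weight $w$. Tensoring \eqref{eq:Brauer}
with $M(\eta)$ and applying $\Res_{K/\Q}$, we obtain \eqref{eq:decomp} with
$N^\pm=\bigoplus_{j\in J^\pm}\Res_{K_j/\Q}M(\eta_j)$.

\step{The field $K$ has a real place}
By (H2) we have $\Res_{F/\Q}M\cong[\pi](n)$, where $\pi$ is an Artin
representation of $G_\Q$ and $w=-2n$. Let $d^\pm$ be the multiplicity of $\pm1$
as an eigenvalue of complex conjugation on $\pi$. The two gamma factors in
Definition~\ref{def:period} are
\[
 \Gamma_\R(s+n)^{d^+}\Gamma_\R(s+n+1)^{d^-}
 \quad\text{and}\quad
 \Gamma_\R(1-s-n)^{d^+}\Gamma_\R(2-s-n)^{d^-}.
\]
The poles of $\Gamma_\R$ are the non-positive even integers. Hence $[\pi](n)$ is
critical if and only if complex conjugation acts on $\pi$ by the scalar
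\[
 \varepsilon=\begin{cases}(-1)^n&\text{if }n\geq1,\\ (-1)^{n+1}&\text{if }n\leq0.\end{cases}
\]
Let $G$ be the image of $\pi$, and let $c\in G$ be the image of complex
conjugation. Then $c$ is central. We apply Lemma~\ref{lem:central_char} with
$Z=\langle c\rangle$ and obtain
\[
 \pi\oplus\bigoplus_{j\in J^-}\Ind_{H_j}^G\psi_j\cong\bigoplus_{j\in J^+}\Ind_{H_j}^G\psi_j ,
\]
where $c\in H_j$ and $\psi_j(c)=\varepsilon$ for every $j$. Since $c$ is central,
it acts on each $\Ind_{H_j}^G\psi_j$ by the scalar $\varepsilon$. Thus each
$[\Ind_{H_j}^G\psi_j](n)$ is critical of weight $w$. It is the restriction of
scalars, from the field fixed by $H_j$, of the Hecke motive $[\psi_j](n)$. This
gives \eqref{eq:decomp} again.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rationality of the critical values}\label{sc:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{ssc:noncentral},
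and Theorem~\ref{thm:C} in Section~\ref{ssc:central}.

\subsection{Non-central values}\label{ssc:noncentral}

\begin{lem}\label{lem:divide}
Let $M$ be a pure critical motive in $\CM_F(E)$. Suppose that \eqref{eq:decomp}
holds with critical monomial motives $N^\pm$, and that
$\ord_{s=0}L(\eta,s)=0$ for every Hecke character $\eta$ occurring in $N^+$ or
$N^-$. Then every component of $L(M,s)$ is holomorphic and non-zero at $s=0$, and
$L(M,0)\in E^\times\cdot c^+(M)$.
\end{lem}

\begin{proof}
Fix representatives of the periods. By Theorem~\ref{thm:Kufner} and
multiplicativity, we have $L(N^\pm,0)=a^\pm c^+(N^\pm)$ for some $a^\pm\in E$.
One component of $L(N^\pm,0)$ is non-zero by hypothesis, so $a^\pm\neq0$. Thus
$L(N^\pm,0)$ is invertible in $E\otimes\C$. The isomorphism \eqref{eq:decomp}
gives
\[
 L(M,s)\,L(N^-,s)=L(N^+,s),\qquad
 c^+(M)\,c^+(N^-)\in E^\times\cdot c^+(N^+).
\]
Hence $L(M,s)$ is holomorphic at $s=0$, and
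\[
 L(M,0)=\frac{a^+}{a^-}\cdot\frac{c^+(N^+)}{c^+(N^-)}\in E^\times\cdot c^+(M).\qedhere
\]
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $M$ be a critical motive in $\CM_F(E)$ which is pure of weight $w\neq-1$.
Then every component of $L(M,s)$ is holomorphic and non-zero at $s=0$, and
$L(M,0)\in E^\times\cdot c^+(M)$.
\end{thm}

\begin{proof}
By Remark~\ref{rem:formal} we may enlarge $E$ and take $N^\pm$ as in
Theorem~\ref{thm:decomp}. All the Hecke characters occurring in $N^\pm$ are
critical of weight $w\neq-1$. Lemma~\ref{lem:nonvanishing} shows that the
hypothesis of Lemma~\ref{lem:divide} is satisfied.
\end{proof}

\begin{thm}\label{thm:twist}
Let $M$ be a motive in $\CM_F(E)$ which is pure of weight $w\neq-1$, and let
$\rho$ and $\rho'$ be as in Lemma~$\ref{lem:period}$. If $M\otimes[\rho]$ is
critical, then $L(M\otimes[\rho],0)/L(M\otimes[\rho'],0)$ belongs to $E^\times$.
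\end{thm}

\begin{proof}
By Lemma~\ref{lem:period}, both twists are critical and have the same period.
Apply Theorem~\ref{thm:main} to each of them.
\end{proof}

We illustrate this with modular forms. For a newform $f$ and an Artin
representation $\rho$ of $G_\Q$, let $L(f\otimes\rho,s)$ be the $L$-function of
the tensor product, including the Euler factors at the ramified primes. Let
$\Q(f,\rho)$ be the field generated by the Fourier coefficients of $f$ and the
traces of $\rho$.

\begin{cor}\label{cor:newform}
Let $f$ be a newform of weight $k\geq3$ with complex multiplication, and let $m$
be an integer with $1\leq m\leq k-1$ and $2m\neq k$. Let $\rho$ be any Artin
representation of $G_\Q$, and let $d^\pm$ be the multiplicity of $\pm1$ as an
eigenvalue of complex conjugation on $\rho$. Fix an odd quadratic character
$\chi$ of $G_\Q$, and put $\nu=\chi^{d^-}\det\rho$. Then
\[
 \mathcal{A}(f,\rho,m):=
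 \frac{L(f\otimes\rho,m)}{L(f,m)^{d^+-1}\,L(f\otimes\chi,m)^{d^-}\,L(f\otimes\nu,m)}
\]
is a well-defined non-zero element of $\Q(f,\rho)$. For every $\alpha\in\Aut(\C)$
we have
\[
 \alpha\bigl(\mathcal{A}(f,\rho,m)\bigr)=\mathcal{A}(f^\alpha,\rho^\alpha,m).
\]
\end{cor}

\begin{proof}
There are an imaginary quadratic field $K$ and an algebraic Hecke character
$\eta$ of $K$ such that $\Res_{K/\Q}M(\eta)$ realises the Galois representations
of $f$. Take $E$ large enough for $\eta$ and $\rho$, and put
$M=(\Res_{K/\Q}M(\eta))(m)$. This motive has Hodge types $(-m,k-1-m)$ and
$(k-1-m,-m)$, where $-m<0\leq k-1-m$. All its Artin twists are therefore critical,
and its weight $k-1-2m$ differs from $-1$.

The character $\nu$ is even. Hence the representations
\[
 \rho\oplus\mathbf{1}\qquad\text{and}\qquad
 \mathbf{1}^{\oplus d^+}\oplus\chi^{\oplus d^-}\oplus\nu
\]
have the same determinant, and complex conjugation has the same eigenvalues on
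both. By Theorems~\ref{thm:main} and~\ref{thm:twist}, all the $L$-values involved
are finite and non-zero, and there is $a\in E^\times$ with
$\mathcal{A}(f^\tau,\rho^\tau,m)=\tau(a)$ for every
$\tau\colon E\hookrightarrow\C$. This is the asserted equivariance. It implies
that $a$ is fixed by every automorphism of $\C$ fixing $\Q(f,\rho)$.
\end{proof}

\subsection{Central values}\label{ssc:central}
Let $\eta$ be an algebraic Hecke character of $K$ of weight $-1$. By (H2), the
field $K$ is totally imaginary. Every Hodge type $(p,q)$ of $M(\eta)$ satisfies
$p+q=-1$, so that $\min(p,q)<0\leq\max(p,q)$. Hence all Artin twists of $M(\eta)$
are critical. Since the infinity type of $\eta$ is not constant, $L(\eta,s)$ is
entire.

\begin{thm}\label{thm:central}
Let $K'/K$ be a finite Galois extension with group $G$, and put
$r=\ord_{s=0}L(\eta\circ\mathrm{N}_{K'/K},s)$. Suppose that one of the following
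conditions holds:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $r\leq1$;
\item $r=\ord_{s=0}L(\eta\chi,s)$ for some linear character $\chi$ of $G$.
\end{enumerate}
Then Deligne's conjecture holds for $M(\eta)\otimes[\rho]$ for every
representation $\rho$ of $G$.
\end{thm}

\begin{proof}
We may assume that $E$ contains the values of $\eta$ and is a splitting field for
every subgroup of $G$. The function
$\pi\mapsto\ord_{s=0}L(M(\eta)\otimes[\pi],s)$ is additive. There is thus a unique
$\theta\in R(G)$ such that
\[
 \langle\theta,\pi\rangle=\ord_{s=0}L(M(\eta)\otimes[\pi],s)
\]
for all representations $\pi$ of $G$. The regular representation gives
$\theta(1)=r$.

\step{Determination of $\theta$}
Let $C$ be a cyclic subgroup of $G$ and $\psi$ a linear character of $C$. By
\eqref{eq:projection}, the integer
$\langle\theta|_C,\psi\rangle=\langle\theta,\Ind_C^G\psi\rangle$ is the order at
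$s=0$ of the $L$-function of a Hecke character of weight $-1$. It is therefore
non-negative. So $\theta|_C$ is a sum of $r$ linear characters. It follows that
$|\theta(g)|\leq r$ for all $g\in G$, and hence
\[
 \sum_{\pi\text{ irreducible}}\langle\theta,\pi\rangle^2=\langle\theta,\theta\rangle\leq r^2 .
\]
Under (ii) we have $\langle\theta,\chi\rangle=r$, so $\theta=r\chi$. Under (i),
either $r=0$ and $\theta=0$, or $r=1$ and $\pm\theta$ is irreducible. In the
latter case $\theta$ is a linear character because $\theta(1)=1$. In all cases
$\theta=r\chi$ for some linear character $\chi$.

\step{A decomposition which avoids $\chi$}
By multiplicativity we may assume that $\rho$ is irreducible. If $\rho=\chi$, the
assertion is Theorem~\ref{thm:Kufner} for $\eta\chi$. Otherwise
$\langle\rho,\chi\rangle=0$. Lemma~\ref{lem:avoid} then provides a decomposition
\eqref{eq:Brauer}, with $K_j\subset K'$, in which no induced character contains
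$\chi$. Define $\eta_j$ as in \eqref{eq:projection}. For every $j$ we have
\[
 \ord_{s=0}L(\eta_j,s)=r\,\bigl\langle\chi,\Ind_{G_{K_j}}^{G_K}\psi_j\bigr\rangle=0 .
\]
Tensoring \eqref{eq:Brauer} with $M(\eta)$ and applying $\Res_{K/\Q}$, we reach
the situation of Lemma~\ref{lem:divide}. This completes the proof.
\end{proof}

\begin{rem}[On the remaining central cases]
Decompositions which avoid the vanishing Hecke values need not exist once $r=2$.
Let $G=\mathrm{SL}_2(\mathbb{F}_3)$, and let $\rho_0,\rho_1,\rho_2$ be its
irreducible characters of degree two. In a character induced from a linear
character of a subgroup, the part made up of the $\rho_i$ is either a multiple of
$\rho_0+\rho_1+\rho_2$, or is $\rho_i+\rho_j$ with $i\neq j$. If $\theta=\rho_0$,
every such character orthogonal to $\theta$ therefore contains $\rho_1$ and
$\rho_2$ equally often. Our argument then reaches the twist by
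$\rho_1\oplus\rho_2$, but not the twist by $\rho_1$. To separate the two in this
way one would need information on the derivatives of Hecke $L$-functions at the
centre.
\end{rem}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two refinements of Brauer's induction theorem}\label{app:Brauer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both statements in this appendix are known. The first goes back to Serre (see
\cite{CL73}), and for the second compare the exercises in
\cite[Chapter~10]{Ser77}. We give proofs in the form used above. They rest on two
facts about a finite group $G$ \cite[Sections~8.5 and~10.5]{Ser77}.
\begin{itemize}[leftmargin=2em]
\item[--] The group $R(G)$ is generated by the characters $\Ind_H^G\psi$, where
$H$ is nilpotent and $\psi$ is linear. This is Brauer's theorem.
\item[--] Every irreducible character of a nilpotent group is induced from a
linear character of a subgroup.
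\end{itemize}

\begin{lem}\label{lem:central_char}
Let $Z$ be a central subgroup of $G$, and let $\pi$ be a representation of $G$ on
which $Z$ acts through a linear character $\omega$. Then the character of $\pi$ is
an integral linear combination of characters $\Ind_H^G\psi$, where $H\supset Z$
and $\psi$ is a linear character of $H$ with $\psi|_Z=\omega$.
\end{lem}

\begin{proof}
Brauer's theorem for $G/Z$ gives $\mathbf{1}=\sum_ia_i\Ind_{G_i}^G\varphi_i$. Here
$a_i\in\Z$, the subgroup $G_i$ contains $Z$, the quotient $G_i/Z$ is nilpotent,
and $\varphi_i$ is a linear character trivial on $Z$. Since $Z$ is central, $G_i$
is itself nilpotent. Multiplying by $\pi$, we obtain
\[
 \pi=\sum_ia_i\Ind_{G_i}^G(\varphi_i\otimes\pi|_{G_i}).
\]
Each irreducible constituent of $\varphi_i\otimes\pi|_{G_i}$ has the form
$\Ind_H^{G_i}\psi$ with $\psi$ linear, and $Z$ acts on it through $\omega$. As $Z$
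is central, $\psi$ extends to a linear character of $HZ$, and this extension is a
constituent of $\Ind_H^{HZ}\psi$. But $\Ind_H^{HZ}\psi$ is irreducible, because
its induction to $G_i$ is. Hence $HZ=H$. The group $Z$ then acts on
$\Ind_H^{G_i}\psi$ through $\psi|_Z$, so $\psi|_Z=\omega$.
\end{proof}

\begin{lem}\label{lem:avoid}
Let $\chi$ be a linear character of $G$. Every $\rho\in R(G)$ with
$\langle\rho,\chi\rangle=0$ is an integral linear combination of characters
$\Ind_H^G\psi$, where $\psi$ is linear and $\langle\Ind_H^G\psi,\chi\rangle=0$.
\end{lem}

\begin{proof}
After multiplying by $\chi^{-1}$ we may assume that $\chi=\mathbf{1}$. Let
$I\subset R(G)$ be the subgroup generated by the characters $\Ind_H^G\psi$ with
$\psi$ linear and non-trivial. By Frobenius reciprocity, these generators are
orthogonal to $\mathbf{1}$.

Let $H$ be a nilpotent subgroup, and write $\mathrm{reg}_H$ for its regular
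character. Then $\mathrm{reg}_H-\mathbf{1}$ is a sum of non-trivial irreducible
characters of $H$. Each of them is induced from a linear character. That linear
character is non-trivial, since the induced character does not contain
$\mathbf{1}$. Inducing to $G$, we obtain
$\Ind_H^G\mathbf{1}\equiv\mathrm{reg}_G\pmod I$.

Brauer's theorem now shows that $\rho\equiv a\cdot\mathrm{reg}_G\pmod I$ for some
$a\in\Z$. Taking the inner product with $\mathbf{1}$ gives
$a=\langle\rho,\mathbf{1}\rangle=0$. Hence $\rho\in I$.
\end{proof}

\end{document}
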